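\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,left=2.8cm,right=2.8cm,top=2cm,bottom=2cm,heightrounded]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{sectsty}
\sectionfont{\centering}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Fac}[Theo]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Ex}[Theo]{Example}
\newtheorem{Ass}[Theo]{Assumption}
\newtheorem{Que}[Theo]{Question}
\newtheorem{Rem}[Theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\re}{\operatorname{Re}}

\title{\textbf{Gaussian strong mixing on Banach spaces:\\ a counterexample and an integral test}}
\author{Claude}
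\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $T$ be an operator on a Banach space whose unimodular eigenvectors are spanning with respect to Lebesgue measure. We determine which additional hypotheses force $T$ to be strongly mixing for a nondegenerate Gaussian measure. For $1\le p<2$ we construct an operator on $\ell_p$ which has a continuous spanning eigenvector field on the whole circle and is rigid for every invariant Gaussian measure. This disproves the strong mixing part of a theorem stated by Bayart and Matheron. We then show that, on spaces of type $p$, a modulus of continuity $\omega$ of logarithmic type for the eigenvector fields guarantees Gaussian strong mixing if and only if $\int_0\big(\omega(\delta)/\sqrt{\log(1/\delta)}\big)^p\,d\delta/\delta<\infty$. We also show that the absence of any regularity requirement characterizes type $2$.
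\end{abstract}

\noindent Mathematics Subject Classification (2020) codes: 47A16, 37A25, 46B09, 60G15, 42A63

\section{Introduction}

This paper deals with a bounded linear operator $T$ on a complex separable Banach space $X$, and with the problem of deciding from its eigenvectors whether $T$ is strongly mixing for some Gaussian measure with full support. The connection between invariant measures and unimodular eigenvalues goes back to Flytzanis \cite{Fl}. Bayart and Grivaux proved in \cite{BG1} that on a Hilbert space such a measure exists as soon as the unimodular eigenvectors are spanning with respect to Lebesgue measure. Their extension to Banach spaces \cite{BG2} needs one more hypothesis: either $X$ has type $2$, or $X$ has type $p<2$ and the eigenvectors depend on the eigenvalue in a H\"older way, with exponent larger than $\frac1p-\frac12$. The same two hypotheses appear in the recent work \cite{BGMM}. Our aim is to decide whether they can be removed and, if not, what should replace them.

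Two opposite notions from ergodic theory will be used.

\begin{Def}
A measure-preserving transformation $T$ of a probability space $(X,\mathcal B,m)$ is \textit{strongly mixing} if
$$
\int_X (f\circ T^n)\,g\,dm\underset{n\to+\infty}{\longrightarrow}\int_X f\,dm\int_X g\,dm\qquad\text{for all }f,g\in L^2(m).
$$
It is \textit{rigid} if there are integers $n_j\to+\infty$ such that $f\circ T^{n_j}\to f$ in $L^2(m)$ for all $f\in L^2(m)$.
\end{Def}

\noindent If both properties hold, then every measurable set has measure $0$ or $1$.

\begin{Def}
An operator $T$ on $X$ is \textit{strongly mixing in the Gaussian sense} if it is a strongly mixing measure-preserving transformation for some Gaussian measure on $X$ which is nondegenerate, that is, has full support.
\end{Def}

The problem was taken up by Bayart and Matheron in \cite{BM2}, for both weak and strong mixing. Their main theorem states that no hypothesis on the space or on the regularity of the eigenvectors is needed in either case. We show that for strong mixing this statement is false. We know of no earlier counterexample or correction. Our results do not contradict the weak mixing part of \cite{BM2}, nor its results on spaces of type $2$.

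Throughout the paper, $\T=\mathbb R/\Z$, $|t|$ is the distance from $t\in\T$ to $0$, and $z(t)=e^{2\pi it}$. We write $\mu$ for the Lebesgue measure of $\T$ and $\widehat\sigma(n)=\int z^n\,d\sigma$ for the Fourier coefficients of a measure $\sigma$. All Banach spaces are complex and separable, except for duals. The letters $c$ and $C$ denote positive constants which may change from line to line.

Section 2 collects the known results and states the problem precisely (Question \ref{question}). In Section 3 we construct, for each $p\in[1,2)$, an operator on $\ell_p$ which has a continuous spanning eigenvector field on the whole circle and is rigid for \textit{every} invariant Gaussian measure (Theorem \ref{negative} and Example \ref{explicit}). The geometry of $\ell_p$ forces the spectral measure of an invariant Gaussian measure to live, at certain scales $\delta$, on $o(\log(1/\delta))$ arcs of length $\delta$. Dirichlet's approximation theorem then gives rigidity.

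Section 4 goes in the other direction. On a space of type $p\in[1,2)$, we prove that the H\"older condition of \cite{BG2} can be replaced by the much weaker condition
\begin{equation}\label{test}
J_p(\omega):=\int_0^{1/2}\bigg(\frac{\omega(\delta)}{\sqrt{\log(1/\delta)}}\bigg)^{p}\,\frac{d\delta}{\delta}<+\infty
\end{equation}
on the modulus of continuity $\omega$ of the eigenvector fields (Theorem \ref{positive}). The case $p=1$ covers all Banach spaces, and \eqref{test} is then Fernique's integral \cite{Fe} for the continuity of Gaussian processes.

Section 5 shows that these results are optimal. For moduli of logarithmic type, condition \eqref{test} is necessary and sufficient (Theorem \ref{main}). In particular the modulus $(\log(1/\delta))^{-\beta}$ suffices exactly when $\beta>\frac1p-\frac12$. Finally, $X$ has type $2$ if and only if no regularity is needed on the closed subspaces of $L^2([0,1];X)$ (Theorem \ref{type2}).

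\section{Known results on Gaussian mixing}

\subsection{Gaussian measures on Banach spaces}

We refer to \cite{BM1}, \cite{Bo} and \cite{LT} for the material of this subsection. A \textit{standard complex Gaussian variable} $g$ has independent centred normal real and imaginary parts, each of variance $\frac12$.

\begin{Def}
A Borel probability measure $m$ on $X$ is \textit{Gaussian} if every $x^*\in X^*$ is distributed under $m$ as a scalar multiple, possibly zero, of a standard complex Gaussian variable.
\end{Def}

\noindent For such a measure $\int\|x\|^2\,dm(x)$ is finite, and every $x^*\in X^*$ satisfies
\begin{equation}\label{gauss}
\int_X|x^*|\,dm=\frac{\sqrt\pi}{2}\,\|x^*\|_{L^2(m)},\qquad \int_X e^{i\re x^*}\,dm=\exp\Big(-\frac14\|x^*\|_{L^2(m)}^2\Big).
\end{equation}
The support of $m$ is a closed subspace. Hence $m$ is nondegenerate if and only if $\|x^*\|_{L^2(m)}>0$ for all $x^*\neq0$. The next fact is classical, and we recall its proof.

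\begin{Fac}\label{criteria}
Let $m$ be a Gaussian measure and $T$ an operator on $X$. Then $m$ is $T$-invariant if and only if $\|T^*x^*\|_{L^2(m)}=\|x^*\|_{L^2(m)}$ for all $x^*\in X^*$. In this case:\\
$(i)$ if $\langle T^{*n}x^*,y^*\rangle_{L^2(m)}\to0$ for all $x^*,y^*\in X^*$, then $T$ is strongly mixing;\\
$(ii)$ if $n_j\to+\infty$ and $\|T^{*n_j}x^*-x^*\|_{L^2(m)}\to0$ for all $x^*$ in a weak$^*$ sequentially dense subspace of $X^*$, then $T$ is rigid.
\end{Fac}

\begin{proof}
A complex Borel measure on $X$ is determined by its integrals against the functions $e^{i\re x^*}$. With \eqref{gauss} this gives the first assertion. It also shows that these functions span a dense subspace of $L^2(m)$, so both properties can be tested on them. For $(i)$, apply the second formula in \eqref{gauss} to $T^{*n}x^*+y^*$. For $(ii)$, dominated convergence allows us to take $x^*$ in the given subspace, and we use $|e^{ia}-e^{ib}|\le|a-b|$.
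\end{proof}

The space $X$ has \textit{type} $p\in[1,2]$ if there is a constant $C$ such that
\begin{equation}\label{typep}
\E\Big\|\sum_j Y_j\Big\|^p\le C\sum_j\E\|Y_j\|^p
\end{equation}
for all finite sequences of independent symmetric random vectors $Y_j$ in $X$. This is equivalent to the usual definition with random signs. Every Banach space has type $1$, and $\ell_p$ has type $p$.

\subsection{Eigenvector fields and the problem}

A \textit{modulus} is a nondecreasing function $\omega:(0,\frac12]\to(0,+\infty)$ which tends to zero at zero. It is \textit{of logarithmic type} if $\omega(\delta)\le C\omega(\delta^2)$ for all $\delta$. The basic example is $\omega(\delta)=(\log(1/\delta))^{-\beta}$ with $\beta>0$.

\begin{Def}
An \textit{eigenvector field} for $T$ is a bounded continuous map $E:\Lambda\to X$, defined on a Borel set $\Lambda\subset\T$, such that $TE(t)=z(t)E(t)$ for all $t\in\Lambda$. It is \textit{$\omega$-continuous} if $\|E(s)-E(t)\|\le C\omega(|s-t|)$ for all distinct $s,t\in\Lambda$.
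\end{Def}

\begin{Def}
The unimodular eigenvectors of $T$ are \textit{$\mu$-spanning} if, for every $\mu$-null set $N$, the spaces $\ker(T-z(t))$, $t\notin N$, span a dense subspace of $X$. A countable family of eigenvector fields $E_i:\Lambda_i\to X$ is \textit{$\mu$-spanning} if, for every such $N$, the vectors $E_i(t)$, $t\in\Lambda_i\setminus N$, span a dense subspace.
\end{Def}

\noindent By continuity, a single field defined on the whole circle is $\mu$-spanning as soon as its range spans a dense subspace. We then simply call it \textit{spanning}.

The following result is due to Bayart and Grivaux \cite{BG2}; see also \cite[Chapter 5]{BM1}. We shall use only its first part, in Theorem \ref{type2}.

\begin{Theo}\label{BG}
An operator $T$ on $X$ is strongly mixing in the Gaussian sense in each of the following cases:\\
$(i)$ $X$ has type $2$ and the unimodular eigenvectors of $T$ are $\mu$-spanning;\\
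$(ii)$ $X$ has type $p<2$ and $T$ has a $\mu$-spanning countable family of eigenvector fields on $\T$ which are H\"older continuous with an exponent $\alpha>\frac1p-\frac12$.
\end{Theo}

\begin{Que}\label{question}
Is the hypothesis of type $2$ needed in $(i)$? If so, how much regularity of the eigenvector fields is needed on spaces of type $p<2$?
\end{Que}

A measure $\sigma$ on $\T$ is a \textit{Rajchman measure} if $\widehat\sigma(n)\to0$ as $|n|\to+\infty$. Approximating densities by trigonometric polynomials shows that $f\sigma$ is then a Rajchman measure for every $f\in L^1(\sigma)$. A \textit{set of extended uniqueness} is a Borel set which is null for all positive Rajchman measures; in particular it is $\mu$-null.

Theorem 1.1(2) of \cite{BM2} asserts that, on any complex separable Fr\'echet space, $T$ is strongly mixing in the Gaussian sense provided that its unimodular eigenvectors still span a dense subspace after the eigenvalues in any set of extended uniqueness are discarded. Corollary 1.3(ii) there asserts in particular that one spanning continuous eigenvector field on $\T$ is enough. Example \ref{explicit} below contradicts both statements. We do not try to locate the gap in the proof given in \cite{BM2}, and our proofs do not rely on that paper.

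\subsection{A sequence of scales}

The same scales are used in all the proofs. We put
$$
L_0=4,\qquad L_{k+1}=\lfloor 3L_k/2\rfloor,\qquad N_k=2^{L_k},\qquad \delta_k=1/N_k .
$$
Then $\frac43L_k\le L_{k+1}\le\frac32L_k$, so that
\begin{equation}\label{scales}
\frac{\delta_k}{\delta_{k-1}}\le 2^{-L_k/4}\qquad\text{and}\qquad N_k^{1/2}\,\delta_{k-1}\le\delta_{k-1}^{1/4}\qquad(k\ge1).
\end{equation}
Both right-hand sides tend to zero faster than any geometric sequence. For $p\in[1,2)$ we always write
$$
\eta=1-\frac p2>0 .
$$
The integral of $(\log(1/\delta))^{-p/2}\,d\delta/\delta$ over $[\delta_{k+1},\delta_k]$ is comparable to $L_k^\eta$. Since a modulus is monotone, it follows that
\begin{equation}\label{discrete}
J_p(\omega)<+\infty\quad\Longleftrightarrow\quad\sum_{k\ge0}\omega(\delta_k)^p\,L_k^{\eta}<+\infty .
\end{equation}

\section{A negative result}

We first write down a continuous curve and then define an operator which has this curve as an eigenvector field. Operators with prescribed unimodular eigenvectors have been built in other ways by Kalisch \cite{Kal} and by de la Rosa, Frerick, Grivaux and Peris \cite{RFGP}. Here we use a lacunary form of the Faber--Schauder system.

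\subsection{Construction of the operators}

Let $G_k=\delta_k\Z/\Z$, a subgroup of $\T$ with $N_k$ elements. Put
$$
D_0=G_0,\qquad D_k=G_k\setminus G_{k-1}\quad(k\ge1),\qquad D=\bigcup_{k\ge0}D_k .
$$
To $d\in D_k$ we attach a hat function and an arc:
$$
\varphi_d(t)=\max\Big(0,\,1-\frac{|t-d|}{\delta_k}\Big),\qquad I_d=\Big[d-\frac{\delta_k}2,\,d+\frac{\delta_k}2\Big).
$$
The arcs $I_d$, $d\in D_k$, are pairwise disjoint, and $\varphi_d\ge\frac12$ on $I_d$.

If $k\ge1$, a point $d\in D_k$ lies between two consecutive points $d^-,d^+$ of $G_{k-1}$, and we write $d=d^-+\theta_d\delta_{k-1}$ with $0<\theta_d<1$. For a scalar or vector-valued function $f$ on $\T$, we set
$$
\Delta_df=f(d)-(1-\theta_d)f(d^-)-\theta_df(d^+).
$$
For $d\in D_0$ we set $\Delta_df=f(d)$.

\begin{Fac}\label{hats}
$(i)$ A continuous function $f$ such that $\Delta_df=0$ for all $d\in D$ is identically zero.\\
$(ii)$ For $d,d'\in D$, the number $\Delta_d\varphi_{d'}$ equals $1$ if $d=d'$ and $0$ otherwise.
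\end{Fac}

\begin{proof}
In $(i)$, the function vanishes on each $G_k$ by induction, and $D$ is dense. For $(ii)$, let $d\in D_k$ and $d'\in D_j$. If $j<k$, then $\varphi_{d'}$ is affine on $[d^-,d^+]$, so $\Delta_d\varphi_{d'}=0$. If $j\ge k$, then $\varphi_{d'}$ vanishes on $G_j\setminus\{d'\}$, so $\Delta_d\varphi_{d'}=\varphi_{d'}(d)$, which has the required value.
\end{proof}

In Section 5 we shall need spaces other than $\ell_p$, so we work in the following setting. Let $Z$ be a Banach space with a normalized $1$-unconditional basis $(e_d)_{d\in D}$. Thus multiplying the coordinates $x_d$ of a vector $x$ by complex numbers of modulus at most $1$ does not increase its norm. Put
$$
F_k(t)=\sum_{d\in D_k}\varphi_d(t)\,e_d .
$$
The map $F_k$ is affine between consecutive points of $G_k$, where it takes the value $0$ or a basis vector. Hence
\begin{equation}\label{Fk}
\|F_k(t)\|\le1,\qquad \|F_k(s)-F_k(t)\|\le 2|s-t|/\delta_k .
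\end{equation}

\begin{Ass}\label{ass}
The space $Z$ and the sequence of positive numbers $(a_k)_{k\ge0}$ satisfy:\\
$(a)$ $\big(\sum_d|x_d|^2\big)^{1/2}\le C\|x\|$ for all $x\in Z$;\\
$(b)$ $a_k\ge c\rho^k$ for some $\rho>0$;\\
$(c)$ the series $E(t)=\sum_{k\ge0}a_kF_k(t)$ converges in $Z$, uniformly on $\T$.
\end{Ass}

\noindent This assumption is in force in Subsections 3.1 and 3.2. By the Cauchy--Schwarz inequality, $\sum_{d\in D_k}|x_d|\le CN_k^{1/2}\|x\|$. Together with \eqref{scales} and $(b)$, this gives
\begin{equation}\label{summable}
\sum_{k\ge1}\frac{\delta_{k-1}}{a_k}\sum_{d\in D_k}|x_d|\le C\|x\|\sum_{k\ge1}\frac{\delta_{k-1}^{1/4}}{a_k}\le C\|x\|\qquad(x\in Z).
\end{equation}
By Fact \ref{hats}, we also have
\begin{equation}\label{DeltaE}
\Delta_dE=a_ke_d\qquad(d\in D_k).
\end{equation}

\begin{Prop}\label{operator}
There is a bounded operator $T$ on $Z$ for which $E$ is a spanning eigenvector field.
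\end{Prop}

\begin{proof}
The map $E$ is continuous, and its range spans a dense subspace by \eqref{DeltaE}. For $d\in D_k$, define
$$
Te_d=a_k^{-1}\Delta_d(zE).
$$
If $k=0$, then $Te_d=z(d)e_d$. If $k\ge1$, then \eqref{DeltaE} gives $Te_d=z(d)e_d+v_d$, where
$$
a_kv_d=(1-\theta_d)\big(z(d)-z(d^-)\big)E(d^-)+\theta_d\big(z(d)-z(d^+)\big)E(d^+).
$$
Thus $\|v_d\|\le2\pi\|E\|_\infty\,\delta_{k-1}/a_k$. The map $e_d\mapsto z(d)e_d$ extends to an isometry of $Z$, and $x\mapsto\sum x_dv_d$ is bounded by \eqref{summable}. So $T$ extends to a bounded operator.

The function $TE-zE$ is continuous. For $d\in D_k$ it satisfies
$$
\Delta_d(TE-zE)=a_kTe_d-\Delta_d(zE)=0,
$$
so it vanishes by Fact \ref{hats}.
\end{proof}

\subsection{The invariant Gaussian measures}

Let $T$ be the operator of Proposition \ref{operator}. Its adjoint acts as multiplication by $z$ on a space of functions which contains the Lipschitz functions. Indeed, for a Lipschitz function $f:\T\to\mathbb C$, put
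$$
\xi_f(x)=\sum_{k\ge0}\frac1{a_k}\sum_{d\in D_k}(\Delta_df)\,x_d .
$$
We have $|\Delta_df|\le\Lip(f)\,\delta_{k-1}$ for $d\in D_k$, $k\ge1$. Hence \eqref{summable} shows that $\xi_f\in Z^*$ and
\begin{equation}\label{xinorm}
\|\xi_f\|\le C\big(\|f\|_\infty+\Lip(f)\big).
\end{equation}
By \eqref{DeltaE}, $\Delta_d(\xi_f\circ E)=\Delta_df$ for all $d$, and therefore $\xi_f\circ E=f$. Since $E$ is spanning, we obtain the first of the identities
\begin{equation}\label{xi}
T^*\xi_f=\xi_{zf},\qquad \xi_{\varphi_d}(x)=x_d/a_k\quad(d\in D_k).
\end{equation}
The second one follows from Fact \ref{hats}.

\begin{Prop}\label{spectral}
Let $m$ be a $T$-invariant Gaussian measure on $Z$. There is a finite positive measure $\sigma$ on $\T$ such that
\begin{equation}\label{isometry}
\int_Z|\xi_f|^2\,dm=\int_\T|f|^2\,d\sigma
\end{equation}
for every Lipschitz function $f$. Moreover,
\begin{equation}\label{constraint}
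\sup_{K\ge0}\ \Big\|\sum_{k=0}^Ka_k\sum_{d\in D_k}\sigma(I_d)^{1/2}e_d\Big\|<+\infty .
\end{equation}
\end{Prop}

\begin{proof}
The form $Q(f,g)=\int\xi_f\overline{\xi_g}\,dm$ is positive semidefinite. By \eqref{xi} and the invariance of $m$, it satisfies $Q(zf,zg)=Q(f,g)$. Thus $Q(z^j,z^l)$, for $j,l\in\Z$, depends only on $j-l$. Herglotz's theorem provides $\sigma$ such that \eqref{isometry} holds for trigonometric polynomials.

Let $f$ be Lipschitz. Its Fej\'er means $f_n$ converge uniformly to $f$, and $\Lip(f_n)\le\Lip(f)$. The functionals $\xi_{f_n}$ are bounded in norm by \eqref{xinorm} and converge to $\xi_f$ on each $e_d$, hence at every point of $Z$. Since $\int\|x\|^2\,dm(x)$ is finite, dominated convergence gives \eqref{isometry} for $f$.

Now let $d\in D_k$. From \eqref{gauss}, \eqref{xi} and \eqref{isometry} we get
$$
\int_Z|x_d|\,dm(x)=\frac{\sqrt\pi}2\,a_k\Big(\int_\T\varphi_d^2\,d\sigma\Big)^{1/2}\ge\frac{\sqrt\pi}4\,a_k\,\sigma(I_d)^{1/2}.
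$$
For a finite set $S\subset D$, unconditionality gives $\|\sum_{d\in S}|x_d|e_d\|\le\|x\|$. Integrating,
$$
\Big\|\sum_{d\in S}\Big(\int_Z|x_d|\,dm(x)\Big)e_d\Big\|\le\int_Z\|x\|\,dm(x),
$$
and \eqref{constraint} follows by unconditionality again.
\end{proof}

Condition \eqref{constraint} will prevent $\sigma$ from being spread over many arcs. To measure the mass carried by the light arcs, we put, for $A>0$,
$$
s_k(A)=\sum_{\substack{d\in D_k\\ \sigma(I_d)\le A/L_k}}\sigma(I_d).
$$
The next lemma adapts a classical argument of Salem on sets with few covering intervals (see \cite{KS}).

\begin{Lem}\label{dirichlet}
Let $m$ and $\sigma$ be as in Proposition \ref{spectral}. If $\liminf_{k}s_k(A)=0$ for every $A>0$, then $T$ is rigid with respect to $m$.
\end{Lem}

\begin{proof}
Fix an integer $M\ge2$ and put $A=1+8M\sigma(\T)$. Choose $k\ge1$ such that $2^{-L_k/8}\le1/M$ and $s_k(A)\le1/M$. The set
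$$
H=\{d\in D_k\,;\ \sigma(I_d)>A/L_k\}
$$
has at most $L_k/(8M)$ elements, so $M^{\#H}\le2^{L_k/8}$. By Dirichlet's theorem on simultaneous approximation, there is an integer $r$ with $1\le r\le M^{\#H}$ such that $n=rN_{k-1}$ satisfies $|nd|\le1/M$ for all $d\in H$. We also have $nd=0$ in $\T$ for all $d\in G_{k-1}$. Finally, by \eqref{scales},
$$
n\delta_k\le2^{L_k/8}\,\delta_k/\delta_{k-1}\le2^{-L_k/8}\le1/M .
$$

The arcs $[d-\delta_k/2,d+\delta_k/2)$, $d\in G_k$, partition $\T$. Hence, outside a set of $\sigma$-measure $s_k(A)$, every point $t$ is within $\delta_k/2$ of $H\cup G_{k-1}$, and so satisfies $|nt|\le2/M$. It follows that
$$
\int_\T|z^n-1|^2\,d\sigma\le\frac{16\pi^2}{M^2}\,\sigma(\T)+\frac4M .
$$
As $M\to+\infty$ we have $k\to+\infty$ and $n\ge N_{k-1}\to+\infty$. We thus obtain integers $n_j\to+\infty$ such that $z^{n_j}\to1$ in $L^2(\sigma)$. By \eqref{xi} and \eqref{isometry},
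$$
\|T^{*n_j}\xi_f-\xi_f\|_{L^2(m)}^2=\int_\T|z^{n_j}-1|^2|f|^2\,d\sigma\longrightarrow0
$$
for every Lipschitz function $f$. This applies to all finite combinations of coordinate functionals, which are weak$^*$ sequentially dense in $Z^*$. We conclude with Fact \ref{criteria}.
\end{proof}

\subsection{The counterexample on $\ell_p$}

\begin{Theo}\label{negative}
Let $1\le p<2$, and let $(a_k)$ satisfy $a_k\ge c\rho^k$ for some $\rho>0$, together with
$$
\sum_{k\ge0}a_k^p<+\infty\qquad\text{and}\qquad\sum_{k\ge0}a_k^pL_k^\eta=+\infty .
$$
Then $E=\sum_ka_kF_k$ is a spanning eigenvector field for a bounded operator $T$ on $\ell_p(D)$, and $T$ is rigid with respect to each of its invariant Gaussian measures. In particular, $\delta_0$ \textup{(}the Dirac mass at the origin\textup{)} is the only Gaussian measure for which $T$ is strongly mixing.
\end{Theo}

\begin{proof}
The vectors $F_k(t)$, $k\ge0$, have disjoint supports and norm at most $1$, so Assumption \ref{ass} holds. Let $T$ be given by Proposition \ref{operator}, let $m$ be a $T$-invariant Gaussian measure, and let $\sigma$ be given by Proposition \ref{spectral}. Put $u_k=\sum_{d\in D_k}\sigma(I_d)^{p/2}$. In $\ell_p$, condition \eqref{constraint} reads
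$$
\sum_{k\ge0}a_k^pu_k<+\infty .
$$
Since $\sum a_k^pL_k^\eta$ diverges, this forces $\liminf_k u_k/L_k^\eta=0$. Writing $\sigma(I_d)=\sigma(I_d)^\eta\sigma(I_d)^{p/2}$, we see that $s_k(A)\le(A/L_k)^\eta u_k$. Lemma \ref{dirichlet} therefore applies.
\end{proof}

\begin{Ex}\label{explicit}
The weights $a_k=L_k^{1/2-1/p}$ satisfy the hypotheses, since $a_k^pL_k^\eta=1$ and $L_k$ lies between two geometric sequences with ratios larger than $1$. So, for each $p\in[1,2)$, there is an operator on $\ell_p$ which has a continuous spanning eigenvector field on the whole circle and is not strongly mixing in the Gaussian sense.
\end{Ex}

\begin{Rem}
The Gaussian character of $m$ was used only through the finiteness of $\int\|x\|^2\,dm(x)$ and the uniform equivalence of the $L^1(m)$ and $L^2(m)$ norms of the coordinates. Theorem \ref{negative} therefore also excludes strong mixing for nontrivial centred Gaussian measures on the underlying real space.
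\end{Rem}

\section{A sufficient condition}

The proof of Theorem \ref{BG} uses Lebesgue measure as the spectral measure. We replace it by Rajchman measures which are only slightly less concentrated than the measures of Lemma \ref{dirichlet}.

\subsection{Thin Rajchman measures}

Random constructions of Rajchman measures on very small sets are due to Salem and Kahane (see \cite{KS} and \cite{Ka}). We give a direct proof of the version that we need.

\begin{Lem}\label{thin}
Let $(K_k)_{k\ge1}$ be a nondecreasing sequence of powers of $2$ such that $K_k/L_k\to+\infty$. There is a Rajchman probability measure $\tau$ on $\T$ whose support is covered, for every $k\ge1$, by $K_k$ arcs of length $2\delta_k$.
\end{Lem}

\begin{proof}
Write $K_k=2^{r_k}$. Let $U_{k,w}$, for $k\ge1$ and $w\in\{0,1\}^{r_k}$, be independent random variables, with $U_{k,w}$ uniform on $[0,\delta_{k-1}]$. For $b\in\{0,1\}^{\mathbb N}$, let $b|r$ be the word formed by its first $r$ digits. Let $\tau$ be the image of the fair coin-tossing measure under the map
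$$
b\longmapsto\sum_{k\ge1}U_{k,b|r_k}\pmod 1 .
$$
The first $k$ terms depend only on $b|r_k$, and the remaining ones add up to at most $\sum_{j\ge k}\delta_j\le2\delta_k$. This gives the covering property.

Let $k\ge1$ and $N_k\le n<N_{k+1}$. Splitting according to the value of $b|r_k$, we can write
$$
\widehat\tau(n)=\frac1{K_k}\sum_{w\in\{0,1\}^{r_k}}e^{2\pi inU_{k,w}}\,V_w ,
$$
where $|V_w|\le1$ and the $V_w$ depend only on the variables $U_{j,w'}$ with $j\ne k$. Conditionally on these variables, the $K_k$ terms are independent and bounded by $1$. Their expectations have modulus at most $(\pi n\delta_{k-1})^{-1}\le\delta_k/\delta_{k-1}$. Hoeffding's inequality, applied to the real and imaginary parts, gives
$$
\mathbb P\big(|\widehat\tau(n)|>\eps+\delta_k/\delta_{k-1}\big)\le4\exp(-\eps^2K_k/8)\qquad(\eps>0).
$$
There are at most $2^{2L_k}$ such integers $n$, and the series $\sum_k2^{2L_k}\exp(-\eps^2K_k/8)$ converges because $K_k/L_k\to+\infty$. By the Borel--Cantelli lemma, $\widehat\tau(n)\to0$ almost surely.
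\end{proof}

\subsection{Gaussian vectors attached to a field}

Let $\mathcal P_k$ be the partition of $\T$ into the arcs $[d,d+\delta_k)$, $d\in G_k$. The following estimate is related to the embedding of vector-valued Besov spaces into spaces of $\gamma$-radonifying operators proved in \cite{KNVW}. The point here is to count only the arcs which carry mass.

\begin{Prop}\label{vector}
Let $X$ have type $p\in[1,2)$, and let $E:\Lambda\to X$ be bounded and $\omega$-continuous. Let $\sigma$ be a positive measure of mass at most $1$ on $\Lambda$. Assume that, for each $k\ge1$, at most $3K_k$ arcs of $\mathcal P_k$ have positive measure, where
\begin{equation}\label{Kcond}
\sum_{k\ge1}K_k^\eta\,\omega(\delta_{k-1})^p<+\infty .
\end{equation}
Then there is a random vector $\Gamma$ in $X$, with Gaussian distribution, such that
$$
\E|x^*(\Gamma)|^2=\int_\Lambda|x^*\circ E|^2\,d\sigma\qquad(x^*\in X^*).
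$$
\end{Prop}

\begin{proof}
Let $W$ be a linear isometry which sends an orthonormal basis of $L^2(\sigma)$ to independent standard complex Gaussian variables. Each $W(f)$ is a multiple of such a variable, and $W$ sends mutually orthogonal subspaces to independent families. For a step function $F=\sum_I\mathbf 1_Ix_I$ with values in $X$, put $W(F)=\sum_IW(\mathbf 1_I)x_I$. Then $x^*(W(F))=W(x^*\circ F)$.

Let $M_k$ be the conditional expectation of $E$ given $\mathcal P_k$, with respect to $\sigma$, and let $\Phi_k=M_k-M_{k-1}$ for $k\ge1$. By $\omega$-continuity, $M_k\to E$ in $L^\infty(\sigma;X)$, and $\|\Phi_k\|\le C\omega(\delta_{k-1})$ almost everywhere. The variables $W(\mathbf 1_I)$, $I\in\mathcal P_k$, are independent, with variances $\sigma(I)$. So \eqref{typep} and H\"older's inequality give
$$
\E\|W(\Phi_k)\|^p\le C\omega(\delta_{k-1})^p\sum_{I\in\mathcal P_k}\sigma(I)^{p/2}\le CK_k^\eta\,\omega(\delta_{k-1})^p .
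$$
The subspaces $\{x^*\circ\Phi_k\,;\,x^*\in X^*\}$ of $L^2(\sigma)$ are mutually orthogonal, as they consist of martingale differences. Hence the symmetric random vectors $W(\Phi_k)$ are independent. A second application of \eqref{typep} yields
$$
\E\|W(M_l)-W(M_j)\|^p\le C\sum_{k=j+1}^lK_k^\eta\,\omega(\delta_{k-1})^p\qquad(j<l).
$$
By \eqref{Kcond}, $W(M_k)$ converges in $L^p$ to a random vector $\Gamma$. It satisfies $x^*(\Gamma)=W(x^*\circ E)$ for every $x^*$, which proves the proposition.
\end{proof}

\subsection{The mixing theorem}

\begin{Theo}\label{positive}
Let $X$ have type $p\in[1,2)$, and let $T$ be an operator on $X$ with a $\mu$-spanning countable family of eigenvector fields $E_i:\Lambda_i\to X$. Assume that each $E_i$ is $\omega_i$-continuous for a modulus $\omega_i$ with $J_p(\omega_i)<+\infty$. Then $T$ is strongly mixing in the Gaussian sense.
\end{Theo}

\begin{proof}
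Fix $i$. By \eqref{discrete}, the series $\sum_k\omega_i(\delta_{k-1})^pL_k^\eta$ converges. We can therefore choose a nondecreasing sequence $h_k\ge1$, tending to infinity, such that $\sum_k\omega_i(\delta_{k-1})^p(h_kL_k)^\eta$ still converges. Let $K_k$ be the least power of $2$ which is at least $h_kL_k$, and let $\tau_i$ be given by Lemma \ref{thin}.

Consider an arc $I\in\bigcup_k\mathcal P_k$ such that $\mu(\Lambda_i\cap I)>0$. By Fubini's theorem,
$$
\int_\T\tau_i\big((\Lambda_i\cap I)-s\big)\,d\mu(s)=\mu(\Lambda_i\cap I)>0 .
$$
So some translate of $\tau_i$ gives positive mass to $\Lambda_i\cap I$. Let $\sigma_{i,I}$ be the restriction of this translate to $\Lambda_i\cap I$. It is a nonzero Rajchman measure. An arc of length $2\delta_k$ meets at most three arcs of $\mathcal P_k$, so Proposition \ref{vector} applies to $E_i$ and $\sigma_{i,I}$.

Enumerate all the pairs $(E_i,\sigma_{i,I})$ as $(E^{(l)},\sigma_l)$, and take the corresponding Gaussian vectors $\Gamma_l$ to be independent. Choose $c_l>0$ such that
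$$
\sum_lc_l\,\E\|\Gamma_l\|<+\infty\qquad\text{and}\qquad\sum_lc_l^2\,\|E^{(l)}\|_\infty^2<+\infty .
$$
The series $\sum_lc_l\Gamma_l$ converges almost surely, and its distribution $m$ is Gaussian. By polarization and the eigenvalue equation,
\begin{equation}\label{covariance}
\langle T^{*n}x^*,y^*\rangle_{L^2(m)}=\sum_lc_l^2\int z^n\,(x^*\circ E^{(l)})\,\overline{(y^*\circ E^{(l)})}\,d\sigma_l\qquad(n\ge0).
\end{equation}
Since $|z|=1$, the case $n=0$ shows that $T^*$ preserves the $L^2(m)$ norm, so $m$ is $T$-invariant. Each integral in \eqref{covariance} is a Fourier coefficient of a Rajchman measure, and the series converges uniformly in $n$. Hence \eqref{covariance} tends to zero, and $T$ is strongly mixing by Fact \ref{criteria}.

It remains to check that $m$ is nondegenerate. Suppose that $\|x^*\|_{L^2(m)}=0$. By \eqref{covariance}, the function $x^*\circ E_i$ has a zero in $\Lambda_i\cap I$ whenever $I\in\bigcup_k\mathcal P_k$ and $\mu(\Lambda_i\cap I)>0$. The points of $\Lambda_i$ which belong to some arc $I\in\bigcup_k\mathcal P_k$ with $\mu(\Lambda_i\cap I)=0$ form a null set. Every other point of $\Lambda_i$ is a limit of zeros of $x^*\circ E_i$, hence is a zero by continuity. As the family is $\mu$-spanning, $x^*=0$.
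\end{proof}

\noindent Every Banach space has type $1$, so we obtain a criterion which involves no geometry.

\begin{Cor}
On any Banach space, an operator with a $\mu$-spanning countable family of H\"older continuous eigenvector fields, with arbitrary positive exponents, is strongly mixing in the Gaussian sense. It is enough that the fields have modulus $(\log(1/\delta))^{-\beta}$ for some $\beta>\frac12$.
\end{Cor}

\section{The optimal hypotheses}

We can now answer both parts of Question \ref{question}.

\subsection{The integral test}

\begin{Theo}\label{main}
Let $1\le p<2$, and let $\omega$ be a modulus of logarithmic type. The following assertions are equivalent:\\
$(i)$ $\displaystyle\int_0^{1/2}\Big(\frac{\omega(\delta)}{\sqrt{\log(1/\delta)}}\Big)^p\,\frac{d\delta}\delta<+\infty$;\\[1mm]
$(ii)$ every operator on a Banach space of type $p$ which has a $\mu$-spanning countable family of $\omega$-continuous eigenvector fields is strongly mixing in the Gaussian sense;\\
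$(iii)$ every operator on $\ell_p$ which has a spanning $\omega$-continuous eigenvector field on the whole circle admits an invariant Gaussian measure for which it is not rigid.
\end{Theo}

\begin{proof}
Theorem \ref{positive} shows that $(i)$ implies $(ii)$, and $(ii)$ implies $(iii)$ because $\ell_p$ has type $p$. Assume now that $(i)$ fails. Put $w_k=\omega(\delta_k)^p$ and define $a_k>0$ by
$$
a_k^p=w_k-w_{k+1}+\frac{w_k}{(k+1)^2}\cdot
$$
The sequence $(w_k)$ is nonincreasing and tends to zero, so that
\begin{equation}\label{tail}
\sum_{j\ge k}a_j^p\le3w_k .
\end{equation}
Since $\delta_{k+1}\ge\delta_k^2$ and $\omega$ is of logarithmic type, we have $w_k\le Cw_{k+1}$. Hence $(w_k)$ and $(a_k)$ are bounded below by geometric sequences. Moreover $\sum_{j\le k}L_j^\eta\le CL_k^\eta$, and so
$$
\sum_{k\ge0}a_k^pL_k^\eta\ge c\sum_{k\ge0}(w_k-w_{k+1})\sum_{j\le k}L_j^\eta=c\sum_{j\ge0}w_jL_j^\eta=+\infty
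$$
by \eqref{discrete}. Theorem \ref{negative} thus gives an operator on $\ell_p$ with spanning eigenvector field $E=\sum a_kF_k$, which is rigid for all its invariant Gaussian measures.

We check that $E$ is $\omega$-continuous. As $E$ is bounded, we may assume that $\delta_{k+1}<|s-t|\le\delta_k$ for some $k\ge1$. By \eqref{Fk}, \eqref{tail} and \eqref{scales},
\begin{align*}
\|E(s)-E(t)\|^p&=\sum_{j\ge0}a_j^p\,\|F_j(s)-F_j(t)\|^p\\
&\le2^p\sum_{j\ge k}a_j^p+2^p\Big(\frac{\delta_k}{\delta_{k-1}}\Big)^p\sum_{j<k}a_j^p\le C\big(w_k+2^{-pL_k/4}\big).
\end{align*}
The last term decays faster than any geometric sequence, so it is at most $Cw_k$. Finally, $w_k\le Cw_{k+1}\le C\omega(|s-t|)^p$. This shows that $(iii)$ fails.
\end{proof}

\begin{Cor}
Let $1\le p<2$ and $\beta>0$. For $\mu$-spanning families of eigenvector fields on spaces of type $p$, the modulus $(\log(1/\delta))^{-\beta}$ guarantees strong mixing in the Gaussian sense if and only if $\beta>\frac1p-\frac12$.
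\end{Cor}

\noindent The exponent of Theorem \ref{BG}$(ii)$ is thus the critical one, but on the logarithmic scale instead of the H\"older scale.

\subsection{The role of type $2$}

Hoffmann-J{\o}rgensen and Pisier \cite{HP} characterized type $2$ by the validity of the central limit theorem for square-integrable random vectors. The next lemma uses their idea to produce a space to which Section 3 applies. For a finitely supported vector $x=\sum x_de_d$, we denote by $\|x\|_2$ and $\|x\|_\infty$ the usual norms of its sequence of coordinates.

\begin{Lem}\label{subspace}
If $X$ does not have type $2$, then $L^2([0,1];X)$ has a closed subspace $Z$ with a normalized $1$-unconditional basis $(e_d)_{d\in D}$ which satisfies Assumption \ref{ass}$(a)$ and
$$
\psi(r):=\inf\big\{\|x\|\,;\ x\text{ finitely supported},\ \|x\|_2=1,\ \|x\|_\infty\le r\big\}\underset{r\to0}{\longrightarrow}+\infty .
$$
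\end{Lem}

\begin{proof}
Gaussian averages dominate Rademacher averages up to a constant. So, for each $j\ge1$, there are finitely many nonzero vectors $y_i\in X$ with
$$
\sum_i\|y_i\|^2=1\qquad\text{and}\qquad\E\Big\|\sum_ig_iy_i\Big\|^2\ge16^j ,
$$
where the $g_i$ are independent standard complex Gaussian variables. Let $Y^{(j)}$ be obtained by choosing $y_i/\|y_i\|$ with probability $\|y_i\|^2$ and multiplying it by an independent uniform unimodular scalar. This random vector has norm $1$ and a rotation-invariant distribution, and it has the same covariance as $\sum g_iy_i$.

Take independent random vectors $Y^{(j)}_d$, for $j\ge1$ and $d\in D$, defined on $[0,1]$, with $Y_d^{(j)}$ distributed as $Y^{(j)}$. Put $Y_d=\sum_j2^{-j}Y_d^{(j)}$. Let $(x_d)$ run through finitely supported sequences with $\|x\|_2=1$ and $\|x\|_\infty\to0$. By Lindeberg's theorem in the finite-dimensional span of the $y_i$, the vector $\sum_dx_dY_d^{(j)}$ converges in distribution to $\sum g_iy_i$. Jensen's inequality and Fatou's lemma then give, for every $j$,
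\begin{equation}\label{clt}
\liminf\ \E\Big\|\sum_dx_dY_d\Big\|^2\ge4^{-j}\liminf\ \E\Big\|\sum_dx_dY_d^{(j)}\Big\|^2\ge4^j .
\end{equation}

In particular the $Y_d$ are not zero. Let $e_d$ be $Y_d$ divided by its norm in $L^2([0,1];X)$, which does not depend on $d$, and let $Z$ be the closed span of the $e_d$. Independence and rotation invariance show that $(e_d)$ is $1$-unconditional. If $x^*$ has norm $1$ and $x^*(Y_d)$ is not almost surely zero, then
$$
\E\Big\|\sum_dx_dY_d\Big\|^2\ge\sum_d|x_d|^2\,\E|x^*(Y_d)|^2,
$$
which gives Assumption \ref{ass}$(a)$. The statement about $\psi$ follows from \eqref{clt}.
\end{proof}

\begin{Theo}\label{type2}
For a Banach space $X$, the following assertions are equivalent:\\
$(i)$ $X$ has type $2$;\\
$(ii)$ every operator on a closed subspace of $L^2([0,1];X)$ whose unimodular eigenvectors are $\mu$-spanning is strongly mixing in the Gaussian sense.\\
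If they fail, some operator on such a subspace has a spanning continuous eigenvector field on the whole circle and is rigid for all its invariant Gaussian measures.
\end{Theo}

\begin{proof}
If $X$ has type $2$, so do the closed subspaces of $L^2([0,1];X)$, and $(ii)$ follows from Theorem \ref{BG}$(i)$.

Suppose that $X$ does not have type $2$, and let $Z$ and $\psi$ be as in Lemma \ref{subspace}. Choose integers $1\le k_1<k_2<\dots$ such that
$$
\psi\big(j/\sqrt{L_{k_j}}\big)\ge4^j .
$$
Put $a_{k_j}=2^{-j}$, and $a_k=2^{-k}$ for the other values of $k$. Then $a_k\ge2^{-k}$ and $\sum a_k<+\infty$, so Assumption \ref{ass} holds. Let $T$ be given by Proposition \ref{operator}, let $m$ be a $T$-invariant Gaussian measure, and let $\sigma$ be given by Proposition \ref{spectral}.

Suppose that $\liminf_ks_k(A)>0$ for some $A>0$. Then there is $\eps>0$ such that $s_{k_j}(A)\ge\eps$ for all large $j$. For these $j$, consider
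$$
x^{(j)}=s_{k_j}(A)^{-1/2}\sum_{\substack{d\in D_{k_j}\\ \sigma(I_d)\le A/L_{k_j}}}\sigma(I_d)^{1/2}e_d .
$$
We have $\|x^{(j)}\|_2=1$, and $\|x^{(j)}\|_\infty\le(A/\eps L_{k_j})^{1/2}\le j/\sqrt{L_{k_j}}$ for large $j$. Hence $\|x^{(j)}\|\ge4^j$. On the other hand, \eqref{constraint} and unconditionality give $\|x^{(j)}\|\le C\eps^{-1/2}2^j$, a contradiction. By Lemma \ref{dirichlet}, $T$ is rigid with respect to $m$. This proves the last assertion, and shows that $(ii)$ fails.
\end{proof}

\end{document}
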